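\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{range}
\newcommand{\E}{\mathbb E}
\newcommand{\Ent}{\mathsf H}
\newcommand{\MI}{\mathsf I}
\newcommand{\Ck}{C_{\rm key}}
\newcommand{\Prep}{P_{\rm rep}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title{Wireless Information Surveillance Against Arbitrary Codes:\\ Secrecy Capacity and Optimal Spoofing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Proactive eavesdropping lets a full-duplex monitor degrade a suspicious wireless link until it can decode the traffic. Existing designs optimize a jammer or a linear relay against users who do not defend themselves. In this paper, the users may choose any code, and the monitor may send any power-limited function of what it hears. For Gaussian channels with any number of antennas at each node, we determine the largest rate that the users can keep both reliable and secret. If they share a key, however slowly its length grows, this capacity is a max-min of generalized eigenvalues, and a linear spoofing relay is an optimal monitor. Without a key, and against a monitor that can look ahead, it is the same expression under one added constraint: a weighted mean square error of the monitor's estimate of the source signal must be at least the monitor's power. The optimal strategies then include \emph{replica spoofing} at the monitor and \emph{hidden pilots} at the source. These results give the exact power needed for surveillance. Below it, a positive secret rate survives every attack. Above it, the monitor decodes whatever the destination decodes, for every code. Numerical examples show that linear relaying can need far more than this power.
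\end{abstract}

\section{Introduction}
Wireless links can be set up without any operator, so lawful interception often has to take place over the air. A monitor that only listens fails if its channel is too weak. A full-duplex monitor has a second option: it can transmit to the suspicious destination and force the link down to a rate that it can decode. Such proactive eavesdropping was first based on noise jamming~\cite{XDZ}, and has since been developed for multi-antenna monitors~\cite{Zhong}. Zeng and Zhang~\cite{ZZ} introduced the \emph{spoofing relay}, which also forwards its received signal so as to reinforce or cancel the direct path. They found the best power-splitting linear relay for a single-antenna link.

These works fix the form of the monitor's signal, and assume that the users take no countermeasures. They therefore do not tell us when surveillance is possible. Where the best linear relay fails, a nonlinear monitor that knows the codebook might succeed. Where it succeeds, users with a better code might escape.

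This paper studies the problem with neither restriction, for multiple-input multiple-output (MIMO) channels. The central quantity is the secrecy capacity against a proactive monitor, that is, the largest rate that is secret from the monitor and reliable under all of its attacks. Our contributions are as follows.
\begin{itemize}
\item First, we find this capacity when the users share a short key (Theorem~\ref{th:key}). No monitor, even a nonlinear and noncausal one, does better than a memoryless linear spoofing relay. A key of any unbounded length attains the capacity.
\item Second, we find the capacity with no key against noncausal monitors, for all channel matrices and all powers (Theorem~\ref{th:nokey}). The monitor needs exactly one further strategy, in which it sends a replica of the source signal drawn from its posterior. The source answers by disclosing its artificial noise to the destination on a sparse secret set of positions. This costs arbitrarily little rate, and it forces the monitor to imitate the entire signal.
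\item Third, we find the exact monitor power at which secrecy becomes impossible, and show that above this power the monitor decodes the message itself (Theorems~\ref{th:power} and~\ref{th:decode}). For the single-antenna link of~\cite{ZZ}, all answers are in closed form (Corollary~\ref{co:siso}).
\end{itemize}

Earlier work falls into three groups.
(i) \emph{Passive eavesdroppers.} The MIMO secrecy capacity was found in~\cite{KW,OH,LS}. We use the generalized eigenvalue formula of~\cite{BLPS} and the channel enhancement idea of~\cite{LS,BLPS}. That artificial noise can attain the passive capacity is known from~\cite{LLPS}.
(ii) \emph{Jammers without a secrecy requirement.} Linear Gaussian attacks are optimal in correlated jamming games~\cite{Medard,KBS} and against secret codebooks~\cite{Sarwate}. A jammer can also defeat a keyless code by imitating the source, which is called symmetrization~\cite{CN}. Jammers with noisy observations are treated in~\cite{DJL,Budkuley}.
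(iii) \emph{Active eavesdroppers.} Games over fixed signaling formats and secure degrees of freedom are studied in~\cite{MS,LPC}, and discrete channels with an informed jammer and common randomness in~\cite{Janda}. The closest work is that of Zhang, Vatedka, Jaggi and Sarwate~\cite{ZVJS}. For a scalar channel with a noiseless destination, they give lower bounds on the secrecy capacity against a jammer that is also the eavesdropper. To our knowledge, neither of the two capacities found here was known.

Several ingredients of our proofs come from this literature. Drawing a false codeword from a posterior is used in converses for causal jammers~\cite{DJLS}. Averaging over the codewords that a jammer cannot tell apart is the idea of~\cite{DJL}. Message-dependent noise levels are used for keyless authentication in~\cite{Graves}. The new steps are the saddle point between wiretap coding and an arbitrary observation-dependent attack, and the hidden-pilot code that meets the replica bound.

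Section~\ref{sec:model} describes the model and the monitor's strategies. Section~\ref{sec:sol} states the solution, Section~\ref{sec:num} evaluates it on examples, and Section~\ref{sec:con} concludes. The longer proofs are in the appendices.

\emph{Notations:} For a matrix $X$, we write $X^*$, $X^+$, $\|X\|$ and $\|X\|_F$ for its Hermitian transpose, pseudoinverse, spectral norm and Frobenius norm. The symbol $\preceq$ is the positive semidefinite order. A block of $n$ vectors is written $x^n$, and matrices act on it symbol by symbol. Entropy, differential entropy and mutual information are $\Ent$, $h$ and $\MI$. Logarithms are natural, and $\log^+t=\max\{\log t,0\}$.

\section{System Model and Problem Formulation}\label{sec:model}
A source {\bf S} with $N_S$ antennas sends $x[i]$ to a destination {\bf D}, while a monitor {\bf E} sends $a[i]$ from $N_E$ antennas. For $i=1,\dots,n$, the signals received at {\bf E} and {\bf D} are
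\begin{equation}
v[i]=Gx[i]+z_E[i],\qquad y[i]=Hx[i]+Fa[i]+z_D[i].
\end{equation}
The complex matrices $G,H,F$ are arbitrary and known to all. The noises are independent $\mathcal{CN}(0,I)$ vectors. The monitor knows its own signal and removes its self-interference. The zero-forcing requirement of~\cite{ZZ} can be imposed by restricting $F$ to the null space of the loop channel.

A \emph{code} has a message $m$ uniform on a set $\cM$, an independent key $k$ uniform on $\{1,\dots,K\}$, a stochastic encoder $(m,k)\mapsto x^n$ with $\|x^n\|^2\le nP_S$, and a decoder $(y^n,k)\mapsto\hat m$. It is \emph{keyless} if $K=1$. A \emph{monitor} is any randomized map $v^n\mapsto a^n$ with $\|a^n\|^2\le nP_E$. It knows the code but not the key. It is \emph{causal} if $a[i]$ uses only $v[1],\dots,v[i]$, as in~\cite{ZZ}. General monitors may look ahead, as in~\cite{Sarwate,ZVJS}. We assume $P_S,P_E>0$ and put
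\[
\cQ=\{Q\succeq0:\tr Q\le P_S\},\qquad \hat Q=\frac1n\sum_i x[i]x[i]^*\in\cQ .
\]

\subsection{Passive Eavesdropping}
A channel $x\mapsto Xx+z$ with $z\sim\mathcal{CN}(0,I)$ has \emph{Gram matrix} $X^*X$. If $X^*X\preceq Y^*Y$, then $X=ZY$ for some $Z$ with $\|Z\|\le1$. The output of the first channel can then be simulated from that of the second, by applying $Z$ and adding noise of covariance $I-ZZ^*$.

For $Q,B\succeq0$, let $\lambda_1,\dots,\lambda_{N_S}$ be the generalized eigenvalues of the pair
$\big(I+Q^{1/2}BQ^{1/2},\ I+Q^{1/2}G^*GQ^{1/2}\big)$, and define
\begin{equation}
\psi(Q,B)=\sum_l\log^+\lambda_l .
\end{equation}
Against a silent monitor, the secrecy capacity is $\max_{Q\in\cQ}\psi(Q,H^*H)$~\cite{BLPS}. For $x\sim\mathcal{CN}(0,Q)$, we write
\[
V_Q=\Cov(v)=I+GQG^*,\qquad D_Q=\Cov(x|v)=Q-QG^*V_Q^{-1}GQ .
\]
If $Q\succ0$, then $D_Q^{-1}=Q^{-1}+G^*G$, and the $\lambda_l$ are the generalized eigenvalues of $(Q^{-1}+B,\,D_Q^{-1})$.

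\subsection{Proactive Eavesdropping via Linear Spoofing Relay}
A linear relay sends $a[i]=Wv[i]+j[i]$ with independent jamming noise $j[i]\sim\mathcal{CN}(0,\Sigma-WW^*)$, where $\Sigma\succeq WW^*$. It falls silent if its energy budget would be exceeded. Without this cut-off, the suspicious link is a Gaussian channel with Gram matrix
\begin{equation}
B(W,\Sigma)=(H+FWG)^*(I+F\Sigma F^*)^{-1}(H+FWG),
\end{equation}
and the relay's power at source covariance $Q$ is
\begin{equation}
c_1(Q;W,\Sigma)=\tr(WGQG^*W^*)+\tr\Sigma .
\end{equation}
The best such relay leaves the users the rate
\begin{equation}\label{eq:Phi}
\Phi(Q)=\min\big\{\psi(Q,B(W,\Sigma)):\ \Sigma\succeq WW^*,\ c_1(Q;W,\Sigma)\le P_E\big\}.
\end{equation}
This function is continuous in $(Q,P_E)$. Indeed, the substitution $W=\sqrt{P_E}\,\tilde WV_Q^{-1/2}$, $\Sigma=WW^*+P_E\tilde J$ turns the feasible set into the fixed compact set $\{\tilde J\succeq0,\ \|\tilde W\|_F^2+\tr\tilde J\le1\}$.

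\subsection{Proactive Eavesdropping via Replica Spoofing}
Suppose that the code is keyless and $\ran H\subseteq\ran F$. Put $A=F^+H$, so that $FA=H$, and fix a matrix $L$. The monitor draws $(m',x'^n)$ from the posterior of $(m,x^n)$ given $v^n$. It sends
\begin{equation}\label{eq:rep}
a^n=Ax'^n-Lv^n
\end{equation}
if this meets its budget, and is silent otherwise. Define the events
\[
\cF=\{\|Ax^n-Lv^n\|^2\le nP_E\},\qquad \cF'=\{\|Ax'^n-Lv^n\|^2\le nP_E\}.
\]

\begin{lemma}\label{le:rep}
For any prior on $(m,x^n)$ and any decoder, replica spoofing gives
\[
\Pr(\hat m\ne m)\ge\tfrac12\Pr(\{m\neq m'\}\cap\cF\cap\cF'),\qquad \Pr(\cF\cap\cF')\ge\Pr(\cF)^2 .
\]
\end{lemma}
\begin{IEEEproof}
Given $v^n$, the pairs $(m,x^n)$ and $(m',x'^n)$ are independent and identically distributed. Thus $\Pr(\cF\cap\cF')=\E[\Pr(\cF|v^n)^2]\ge\Pr(\cF)^2$. On $\cF\cap\cF'$ we have $y^n=H(x^n+x'^n)-FLv^n+z_D^n$, which is symmetric in the two pairs. On $\{m\ne m'\}\cap\cF\cap\cF'$, the events $\hat m\ne m$ and $\hat m\neq m'$ are therefore equally likely, and at least one of them occurs.
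\end{IEEEproof}

The power of this attack and its minimum over $L$ are
\begin{align}
c_2(Q;L)&=\tr\big((A-LG)Q(A-LG)^*\big)+\|L\|_F^2,\\
\Gamma(Q)&=\min_L c_2(Q;L)=\tr(AD_QA^*).
\end{align}
The function $\Gamma$ is continuous and concave. We use Sion's minimax theorem~\cite{Sion}: for a continuous concave-convex function on a product of convex sets, one of them compact, the supremum and infimum commute. It gives
\begin{equation}\label{eq:Prep}
\Prep\triangleq\max_{Q\in\cQ}\Gamma(Q)=\min_L\big\{P_S\|A-LG\|^2+\|L\|_F^2\big\}.
\end{equation}
If $\ran H\not\subseteq\ran F$, we set $\Gamma\equiv\infty$ and $\Prep=\infty$.

\subsection{Problem Formulation}
A rate $R>0$ is \emph{achievable} if there are codes with $|\cM|=\lceil e^{nR}\rceil$ such that, as $n\to\infty$,
\begin{enumerate}
\item the error probability, maximized over messages and monitors, tends to zero; and
\item the total variation distance between the law of $v^n$ given the message and one fixed law tends to zero, uniformly over messages.
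\end{enumerate}
Let $C_0$ be the supremum of the achievable rates for keyless codes, or zero if there are none. Let $\Ck$ be the same quantity for a prescribed sequence of key sizes with $K\to\infty$ and $\log K=o(n)$. Our converses hold under the weaker requirements that the average error vanish and $\MI(m;v^n)=o(n)$. The problem is to find $\Ck$ and $C_0$, and the least $P_E$ at which each vanishes.

\section{Optimal Solution}\label{sec:sol}
We first fix the source covariance and find a signaling scheme that withstands every attack. We then optimize over the covariance, with and without a key.

\subsection{Optimal Signaling with Fixed $Q$}
\begin{lemma}\label{le:saddle}
Let $Q\succ0$ and $x\sim\mathcal{CN}(0,Q)$. There are matrices $0\preceq\Pi\preceq I$, $\Psi\succ0$ and $\Omega$ with the following properties. Put
\begin{equation}\label{eq:u}
u=\Pi^{1/2}D_Q^{-1/2}x+(I-\Pi)^{1/2}\xi,
\end{equation}
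where $\xi\sim\mathcal{CN}(0,I)$ is independent of $x$ and the noises. Then $\Cov(u|v)=I$ and $-\log\det\Psi=\Phi(Q)$. Moreover,
\begin{equation}\label{eq:robust}
\E\big\|\Psi^{-1/2}\big(u-\Omega(Hx+Fa+z_D)\big)\big\|^2\le N_S
\end{equation}
for every randomized function $a$ of $v$ with $\E\|a\|^2\le P_E$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{ap:saddle}.
\end{IEEEproof}

The variable $u$ carries the message, and the part of $x$ that is independent of $u$ is artificial noise. By Lemma~\ref{le:saddle}, one linear filter at {\bf D} keeps an advantage of $\Phi(Q)$ over {\bf E} under every attack. The proof also shows that \eqref{eq:Phi} is a convex program after a change of variables.

\subsection{Secrecy Capacity with a Short Key}
\begin{theorem}\label{th:key}
For all channel matrices and powers,
\begin{equation}
\Ck=\max_{Q\in\cQ}\Phi(Q).
\end{equation}
The capacity is the same if only causal monitors are allowed.
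\end{theorem}
\begin{IEEEproof}
See Appendices~\ref{ap:ach} and~\ref{ap:conv}.
\end{IEEEproof}

Against a keyed link, the linear spoofing relay is thus optimal among all monitors. Nonlinear processing, look-ahead and knowledge of the codebook do not lower the capacity any further. The key can be very short, since the error probability of our code is $O(1/K)+o(1)$.

\subsection{Secrecy Capacity without a Key}
\begin{theorem}\label{th:nokey}
For all channel matrices and powers,
\begin{equation}\label{eq:C0}
C_0=\begin{cases}
\max\{\Phi(Q):Q\in\cQ,\ \Gamma(Q)\ge P_E\}, & P_E<\Prep,\\
0,& P_E\ge\Prep .
\end{cases}
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendices~\ref{ap:ach} and~\ref{ap:conv}.
\end{IEEEproof}

The constraint in \eqref{eq:C0} involves the monitor's error in estimating the whole signal, including the artificial noise. An ordinary wiretap code need not reach this bound, since the monitor has no need to imitate noise that {\bf D} cannot check. In our code, each codeword also specifies the exact transmitted vector on a sparse random set of positions, the hidden pilots. The monitor cannot locate the true pilots, so it disturbs them with power at most $P_E$. On the pilots of a false codeword, it cannot remove its own estimation error, which has weighted power $\Gamma(Q)$. The destination tells the two apart when $\Gamma(Q)>P_E$.

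There are three cases.

\emph{Case 1: $P_E<\Prep$, and some maximizer of $\Phi$ has $\Gamma(Q)\ge P_E$.} Then $C_0=\Ck$, and a key is of no use. This always holds if $\ran H\not\subseteq\ran F$.

\emph{Case 2: $P_E<\Prep$, but every maximizer of $\Phi$ has $\Gamma(Q)<P_E$.} Then $C_0<\Ck$. The source must move power into directions that are expensive to replicate.

\emph{Case 3: $P_E\ge\Prep$.} Replica spoofing rules out every positive secret rate.

Appendix~\ref{ap:conv} also bounds the equivocation. A reliable code of any rate has $\Ent(m|v^n)\le n\Ck+o(n)$. If it is keyless and $P_E\ne\Prep$, then $\Ent(m|v^n)\le nC_0+o(n)$.

\subsection{Minimum Power for Surveillance}
Let $\mathcal D$ be the set of relays $(W,\Sigma)$ with $B(W,\Sigma)\preceq G^*G$. By Schur complements, it is the convex set given by
\begin{equation}\label{eq:lmi}
\begin{bmatrix}\Sigma&W\\W^*&I\end{bmatrix}\succeq0,\qquad
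\begin{bmatrix}G^*G&(H+FWG)^*\\H+FWG&I+F\Sigma F^*\end{bmatrix}\succeq0 .
\end{equation}
Define $\Lambda(Q)=\min_{\mathcal D}c_1(Q;W,\Sigma)$, with value $\infty$ if $\mathcal D$ is empty. This function is concave.

\begin{theorem}\label{th:power}
We have $\Ck>0$ if and only if $P_E<P^\star_{\rm key}$, and $C_0>0$ if and only if $P_E<P_0^\star$, where
\begin{align}
P^\star_{\rm key}&=\sup_{Q\in\cQ}\Lambda(Q)=\min_{(W,\Sigma)\in\mathcal D}\big\{P_S\|WG\|^2+\tr\Sigma\big\},\label{eq:sdp}\\
P_0^\star&=\sup_{Q\in\cQ}\min\{\Lambda(Q),\Gamma(Q)\}.
\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{ap:power}.
\end{IEEEproof}

Problem \eqref{eq:sdp} is a semidefinite program. Zero secrecy capacity only says that some information leaks, whereas surveillance as defined in~\cite{ZZ} requires the monitor to decode. The next theorem shows that the threshold is the same. Let $\epsilon_D$ be the average error probability at {\bf D} under the monitor in question.

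\begin{theorem}\label{th:decode}
The following hold for every $n$, with a constant $c$ that depends only on the channel matrices and the powers.
\begin{enumerate}
\item If $P_E>P^\star_{\rm key}$, one linear relay works for all codes. It lets {\bf E} list $K$ messages that include $m$, except with probability at most $\epsilon_D+c/n$.
\item If $P_E>P_0^\star$, then for every keyless code there is a monitor that decodes $m$ with error probability at most $3\epsilon_D+c/n$. It chooses at random between a linear relay and replica spoofing.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{ap:decode}.
\end{IEEEproof}

Above $P_0^\star$, keyless users may lower their rate or change their code in any way, but any code that works against this monitor is also decoded by it.

\subsection{Closed-Form Solution for a Single-Antenna Link}
Let {\bf S} and {\bf D} have one antenna each, as in~\cite{ZZ}. Then $G$ is a column and $F$ is a row, and we assume that both are nonzero. Put $\gamma_D=P_S|H|^2$, $\gamma_E=P_S\|G\|^2$ and $p=P_E\|F\|^2$. If $\gamma_D\le\gamma_E$, listening suffices.

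\begin{corollary}\label{co:siso}
Let $\gamma_D>\gamma_E$, and define
\[
z=\min\Big\{\sqrt{\gamma_D},\ \frac{1+p}{\sqrt{\gamma_D}},\ \sqrt{\frac{p\gamma_E}{1+\gamma_E}}\Big\},\qquad
\gamma_{\min}=\frac{(\sqrt{\gamma_D}-z)^2}{1+p-z^2},\qquad p_{\rm rep}=\frac{\gamma_D}{1+\gamma_E}.
\]
Then $\Ck=\log^+\frac{1+\gamma_{\min}}{1+\gamma_E}$. We have $C_0=\Ck$ if $p<p_{\rm rep}$, and $C_0=0$ otherwise. The thresholds are $\|F\|^2P^\star_{\rm key}=p_{\rm lin}$ and $\|F\|^2P_0^\star=\min\{p_{\rm lin},p_{\rm rep}\}$, where
\[
p_{\rm lin}=\begin{cases}
p_{\rm rep}-1,&(\gamma_D-\gamma_E)(1+\gamma_E)\ge2\gamma_D,\\[1mm]
\dfrac{(1+\gamma_E)(\gamma_D-\gamma_E)^2}{4\gamma_D\gamma_E},&\text{otherwise.}
\end{cases}
\]
\end{corollary}
\begin{IEEEproof}
For scalar $Q$, the functions $\Phi$, $\Gamma$ and $\Lambda$ are nondecreasing, so we take $Q=P_S$. Then $\|F\|^2\Gamma(P_S)=p_{\rm rep}$. Let $t=\sqrt{P_S}\,|FWG|$ and $\nu=F\Sigma F^*$. By Cauchy--Schwarz, $\nu\ge t^2/\gamma_E$ and $\|F\|^2c_1\ge t^2+\nu$. Rank-one matrices attain every such pair $(t,\nu)$ with equality in the second bound. With the destructive phase, the signal-to-noise ratio at {\bf D} is $(\sqrt{\gamma_D}-t)^2/(1+\nu)$.

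To minimize it, take $\nu=p-t^2$ and $0\le t\le\sqrt{p\gamma_E/(1+\gamma_E)}$. The derivative in $t$ has the sign of $(\sqrt{\gamma_D}-t)(t\sqrt{\gamma_D}-1-p)$, and the minimum is at $t=z$. To obtain $p_{\rm lin}$, minimize instead the convex function $t^2+\max\{t^2/\gamma_E,\ (\sqrt{\gamma_D}-t)^2/\gamma_E-1\}$. Its minimizer is the smaller of $\sqrt{\gamma_D}/(1+\gamma_E)$ and $(\gamma_D-\gamma_E)/(2\sqrt{\gamma_D})$.
\end{IEEEproof}

The value $\gamma_{\min}$ is that of~\cite[Theorem~3]{ZZ} when all received power is available for relaying. Corollary~\ref{co:siso} shows that it also governs arbitrary codes and arbitrary monitors. If $\gamma_E\ge1$, then $p_{\rm lin}\le p_{\rm rep}$, so $C_0=\Ck$ and look-ahead is of no use even against keyless links. If $\gamma_E\to0$ with $\gamma_D$ fixed, then $p_{\rm lin}\to\infty$ while $p_{\rm rep}\to\gamma_D$. Linear relaying then needs more than the optimal power by an unbounded factor.

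\section{Numerical Results}\label{sec:num}
We first evaluate Corollary~\ref{co:siso} at $\gamma_D=10$. Table~\ref{tab} lists the received power $p$ needed for surveillance. The benchmark of noise jamming alone needs $p=\gamma_D/\gamma_E-1$. At $\gamma_E=0.01$, replica spoofing saves about $14$~dB over the best linear relay. At $\gamma_E=0.1$, the keyless capacity jumps from $0.49$ bit to zero as $p$ reaches $100/11$.

\begin{table}[h]
\centering
\caption{Received monitor power needed for surveillance, $\gamma_D=10$.}\label{tab}
\begin{tabular}{c|ccc}
$\gamma_E$&Jamming only&Keyed link (linear relay)&Keyless link\\\hline
$0.01$&$999$&$252.0$&$9.90$\\
$0.1$&$99$&$26.95$&$9.09$\\
$1$&$9$&$4.05$&$4.05$\\
$2$&$4$&$2.33$&$2.33$
\end{tabular}
\end{table}

The next example shows all three cases of Theorem~\ref{th:nokey}. Let
\[
H=\diag(1,\tfrac12),\qquad G=\diag(0,1),\qquad F=\diag(1,\tfrac1{20}),\qquad P_S=10 .
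\]
The first stream is inaudible at {\bf E} but easy to jam. The second is heard better by {\bf E} than by {\bf D}, but is hard to jam. If $Q$ has diagonal $(q_1,q_2)$, then
\[
\Gamma(Q)\le q_1+\frac{100q_2}{1+q_2},\qquad \Phi(Q)\le\log\Big(1+\frac{q_1}{1+P_E}\Big).
\]
For the second bound, take $W=0$ and $\Sigma=\diag(P_E,0)$, enlarge $B$ to $\diag(1/(1+P_E),1)$, and apply Hadamard's inequality. Both bounds are tight for diagonal $Q$. For $\Phi$, this is because $v$ is then independent of the first stream, which {\bf D} receives in noise of power at most $1+P_E$.

Hence $\Ck=\log(1+10/(1+P_E))$ is positive for every $P_E$, and $C_0=\Ck$ for $P_E\le10$. For $10<P_E<91$, the source must put positive power on the second stream, and $0<C_0<\Ck$. For $P_E\ge91$, we have $C_0=0$. At $P_E=59$ the optimum is $Q=\diag(9,1)$, which gives $C_0=0.202$ bit against $\Ck=0.222$ bit. Here the second stream carries only artificial noise and hidden pilots. Without the pilots, power $9$ would suffice to imitate the first stream and defeat the code.

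\section{Conclusions}\label{sec:con}
We have determined the secrecy capacity of the MIMO Gaussian channel against a proactive monitor, with a short key and without one, and the exact power that surveillance requires. Linear spoofing relays are optimal against keyed links. Against keyless links, they must be supplemented by replica spoofing, and by nothing else. Replica spoofing needs look-ahead, and the keyless capacity against causal monitors alone is not determined here in general. It lies between $C_0$ and $\Ck$, so it is known whenever these agree, for instance in Case~1 and for single-antenna links with $\gamma_E\ge1$.

\appendices
\section{Proof of Lemma~\ref{le:saddle}}\label{ap:saddle}
Given an attack $a$, put $W=\E[av^*]V_Q^{-1}$ and $C_a=\E[aa^*]$. The pair $\theta=(W,C_a)$ lies in the compact convex set
\[
\Theta=\{(W,C_a):C_a\succeq WV_QW^*,\ \tr C_a\le P_E\}.
\]
Since $\E[x|v]=QG^*V_Q^{-1}v$, we have $\E[ax^*]=WGQ$. Also $\E[a\xi^*]=0$ and $\E[az_D^*]=0$. The matrix of Hermitian second moments of $(x,\xi,y)$ is therefore an affine function of $\theta$ alone. The points of $\Theta$ correspond exactly to the feasible relays in \eqref{eq:Phi}, through $\Sigma=C_a-WGQG^*W^*$.

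Let $D(\theta)=(Q^{-1}+B(W,\Sigma))^{-1}$ be the error covariance of the best linear estimate of $x$ from $y$. It is smooth in $\theta$. It is also matrix concave, being the minimum in the order $\preceq$ of the affine functions $\E[(x-Xy)(x-Xy)^*]$. The matrix $\Delta(\theta)=D_Q^{-1/2}D(\theta)D_Q^{-1/2}$ has eigenvalues $1/\lambda_l$, so
\[
\psi(Q,B(W,\Sigma))=\max_{0\preceq\Pi\preceq I}\ -\tr\big(\Pi\log\Delta(\theta)\big).
\]
The matrix logarithm is operator monotone and operator concave~\cite{Bhatia}. The function being maximized is thus convex in $\theta$ and linear in $\Pi$. It has a saddle point $(\Pi,\theta_0)$ with value $\Phi(Q)$. Write $\Delta_0=\Delta(\theta_0)$.

As a maximizer, $\Pi$ is the identity on the eigenspaces of $\Delta_0$ with eigenvalue below $1$, and zero on those with eigenvalue above $1$. It therefore commutes with $\Delta_0$. In a common eigenbasis, each vector has $\Pi$-eigenvalue $0$ or $1$, or $\Delta_0$-eigenvalue $1$. It follows that $\Psi\triangleq I-\Pi+\Pi\Delta_0$ satisfies
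\begin{equation}\label{eq:comm}
\log\Psi=\Pi\log\Delta_0,\qquad \Pi\Psi^{-1}=\Pi\Delta_0^{-1}.
\end{equation}
In particular, $-\log\det\Psi=\Phi(Q)$.

With $u$ as in \eqref{eq:u}, we have $\Cov(u|v)=I$. The best linear estimate $\Omega(\theta)y$ of $u$ has error covariance $I-\Pi+\Pi^{1/2}\Delta(\theta)\Pi^{1/2}$, which equals $\Psi$ at $\theta_0$. Set $\Omega=\Omega(\theta_0)$.

Fix $\theta\in\Theta$, put $\theta_t=\theta_0+t(\theta-\theta_0)$, and let $\dot\Delta$ be the derivative of $\Delta(\theta_t)$ at $t=0$. Since $\Pi$ commutes with $\Delta_0$, the optimality of $\theta_0$ gives
\[
0\ge\frac{d}{dt}\tr\big(\Pi\log\Delta(\theta_t)\big)\Big|_{t=0}
=\int_0^\infty\tr\big(\Pi(\Delta_0+sI)^{-1}\dot\Delta(\Delta_0+sI)^{-1}\big)\,ds=\tr(\Pi\Delta_0^{-1}\dot\Delta).
\]
Let $f(t)$ be the left side of \eqref{eq:robust} at $\theta_t$. It is affine in $t$. By orthogonality and $\Omega(\theta_t)-\Omega=O(t)$,
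\[
f(t)=\tr\Big(\Psi^{-1}\big(I-\Pi+\Pi^{1/2}\Delta(\theta_t)\Pi^{1/2}\big)\Big)+O(t^2).
\]
Thus $f(0)=N_S$, and $f'(0)=\tr(\Pi\Psi^{-1}\dot\Delta)\le0$ by \eqref{eq:comm}. Hence $f(1)\le N_S$.

\section{Proof of Achievability in Theorems~\ref{th:key} and~\ref{th:nokey}}\label{ap:ach}
Fix $Q\succ0$ with $\tr Q<P_S$, and $0<R<\Phi(Q)$. In the keyless case, assume also $\Gamma(Q)>P_E$. We show that $R$ is achievable. This suffices, because $\Phi$ is continuous and such matrices $Q$ are dense in the feasible sets. Indeed, if $P_E<\Prep$, one such matrix exists by continuity. By concavity, so does every proper convex combination of it with a feasible matrix.

\subsection{Parameters}
Take $(u,x,v)$ from Lemma~\ref{le:saddle} and an independent Bernoulli($\varepsilon$) variable $b$. A code symbol is $c=(u,b,bx)$, and a position with $b=1$ is a pilot. We call $n$ independent copies of $(c,x,v,z_D)$ the \emph{ideal law}. Put
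\[
I_u=\MI(u;v),\qquad I_c=\MI(c;v)=(1-\varepsilon)I_u+\varepsilon\,\MI(x;v).
\]
With a key, set $\varepsilon=0$ and omit everything below that concerns pilots. Without a key, take $\varepsilon>0$ so small that $R+I_c<I_u+\Phi(Q)$.

Choose a matrix $T$ with
\[
\|TF\|\le1,\qquad \tr(THD_QH^*T^*)>P_E .
\]
If $\ran H\subseteq\ran F$, then $T=F^+$ works. Otherwise a large multiple of $I-FF^+$ works, since $D_Q\succ0$. Put $q=\|T\|_F^2$ and $r=\sqrt{\varepsilon(P_E+q)}$. The Gaussian vector $w=T(H(x-\E[x|v])+z_D)$ is independent of $v$ and has $\E\|w\|^2>P_E+q$. Choose $\tau$ so large that
\[
\mu\triangleq\E\big[\min\{\|w\|,\tau\}^2\big]>P_E+q .
\]
Finally, choose $\eta>0$ so small that, with $\eta_1=(\sqrt{N_S}+3\eta)^2-N_S+\eta$,
\begin{align}
R+I_c+4\eta+\eta_1&\le I_u+\Phi(Q),\label{eq:eta1}\\
(\varepsilon-\eta)\mu&\ge(r+3\eta)^2+\eta .\label{eq:eta2}
\end{align}

\subsection{Decoding Tests}
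Call $c^n$ \emph{typical} if the density of $u^n$ is at most $e^{-n(h(u)-\eta)}$ and $\sum_ib[i]\ge n(\varepsilon-\eta)$. For typical $c^n$ and $l=1,2,3$, let $\cT_l(c^n)$ be the set of $y^n$ that satisfy
\begin{align}
\|\Psi^{-1/2}(u^n-\Omega y^n)\|&\le\sqrt n\,(\sqrt{N_S}+l\eta),\label{eq:t1}\\
\Big(\sum_{i:\,b[i]=1}\min\{\|T(y[i]-Hx[i])\|,\tau\}^2\Big)^{1/2}&\le\sqrt n\,(r+l\eta).\label{eq:t2}
\end{align}
The values $x[i]$ in \eqref{eq:t2} are part of $c^n$. For atypical $c^n$, these sets are empty.

Both left sides are Lipschitz in $y^n$, with constants independent of $n$. Choose $\zeta>0$ so that moving $a^n$ by $\zeta\sqrt n$ changes each of them by at most $\eta\sqrt n$. Let $\cA$ be a $\zeta\sqrt n$-net contained in the ball $\|a^n\|^2\le nP_E$, with
\[
|\cA|\le(1+2\sqrt{P_E}/\zeta)^{2N_En}=e^{\kappa n}.
\]
For fixed $a^n\in\cA$, let $y^n=Hx^n+Fa^n+z_D^n$ under the ideal law, and define
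\[
\alpha(v^n)=\max_{a^n\in\cA}\Pr\big(y^n\notin\cT_1(c^n)\,\big|\,v^n\big),\qquad
\pi(\tilde c^n;v^n,a^n)=\Pr\big(y^n\in\cT_3(\tilde c^n)\,\big|\,v^n\big),
\]
where $\tilde c^n$ is any fixed candidate codeword.

\begin{lemma}\label{le:tests}
\begin{enumerate}
\item $\E\,\alpha(v^n)\to0$.
\item If $\tilde c^n$ is drawn from the ideal law of $c^n$, then $\E\,\pi(\tilde c^n;v^n,a^n)\le e^{-n(I_u+\Phi(Q)-\eta_1)}$ for all fixed $v^n,a^n$.
\item In the keyless case, $\pi(\tilde c^n;v^n,a^n)\le e^{-n\beta}$ for all $\tilde c^n,v^n,a^n$, where $\beta=2\eta^2/\tau^4$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
1) The probability that $c^n$ is atypical tends to zero and does not involve $a^n$. For \eqref{eq:t1}, write
\[
\Psi^{-1/2}(u^n-\Omega y^n)=X_1v^n+X_2a^n+g^n,
\]
where $X_1,X_2$ are fixed matrices and the $g[i]$ are i.i.d.\ centered Gaussian vectors independent of $v^n$. Let $\sigma^2=\E\|g[1]\|^2$ and $\varphi(v^n)=\max_{a^n\in\cA}\|X_1v^n+X_2a^n\|$. Take a maximizer $a^n(v^n)$ and a uniformly random time $i$. Then $a[i]$ is a randomized function of $v[i]$ with power at most $P_E$. So \eqref{eq:robust} gives $\E\varphi^2\le n(N_S-\sigma^2)$.

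By the Gaussian Poincar\'e inequality~\cite{BLM}, a $1$-Lipschitz function of a standard Gaussian vector has variance at most $1$. Thus $\varphi$ has variance $O(1)$, and
\[
\varphi\le\sqrt{n(N_S-\sigma^2)}+\eta\sqrt n/2
\]
outside a set of $v^n$ of probability $O(1/n)$. For $v^n$ outside this set and any $a^n\in\cA$, the left side of \eqref{eq:t1} has conditional mean at most $\sqrt{\varphi^2+n\sigma^2}\le\sqrt n(\sqrt{N_S}+\eta/2)$. Its conditional variance is $O(1)$. The test therefore fails with conditional probability $O(1/n)$, uniformly in $a^n$.

The square of the left side of \eqref{eq:t2} is $\sum_ib[i]\min\{\|T(Fa[i]+z_D[i])\|,\tau\}^2$. Given $v^n$, its terms are independent and lie in $[0,\tau^2]$. Its mean is at most $\varepsilon(\|a^n\|^2+nq)\le nr^2$. By Hoeffding's inequality, this test fails with exponentially small probability, uniformly in $v^n$ and $a^n$.

2) Fix $y^n$ and put $s=\sqrt{N_S}+3\eta$. The set of $u^n$ that satisfy \eqref{eq:t1} with $l=3$ has volume at most
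\[
\int\exp\big(ns^2-\|\Psi^{-1/2}(u^n-\Omega y^n)\|^2\big)\,du^n=e^{ns^2}(\pi^{N_S}\det\Psi)^n .
\]
Multiply by the density bound $e^{-n(h(u)-\eta)}$. The claim follows from $\det\Psi=e^{-\Phi(Q)}$ and $h(u)=I_u+N_S\log(\pi e)$, where the latter holds since $\Cov(u|v)=I$.

3) We may assume that $\tilde c^n$ is typical. Given $v^n$, the residual $T(y[i]-H\tilde x[i])$ on each of its pilots is a constant plus an independent copy of $w$. By Anderson's inequality~\cite{Anderson}, shifting a centered Gaussian vector cannot increase the probability of a ball centered at the origin. Each pilot thus contributes a term with mean at least $\mu$. By \eqref{eq:eta2}, the mean of the sum exceeds the squared threshold by at least $n\eta$. Hoeffding's inequality gives the bound.
\end{IEEEproof}

\subsection{Code Construction and Reliability}
Start with $2\lceil e^{nR}\rceil$ messages, and put $J=\lceil e^{n(I_c+2\eta)}\rceil$. For each key $k$, message $m$ and index $j\le J$, draw $c_{kmj}$ independently from the ideal law of $c^n$. The encoder picks $j$ uniformly and draws $x^n$ from the ideal conditional law given $c_{kmj}$. We enforce the source power constraint at the end. The decoder outputs $m$ if it is the only message with $y^n\in\bigcup_j\cT_2(c_{kmj})$.

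From now on we drop the superscript $n$. Round the monitor's signal to a nearest point $a\in\cA$, and let $\bar y=Hx+Fa+z_D$. By the choice of $\zeta$, an error implies
\begin{equation}\label{eq:err}
\bar y\notin\cT_1(c_{kmj})\qquad\text{or}\qquad \bar y\in\bigcup_{m'\ne m,\ j'}\cT_3(c_{km'j'}).
\end{equation}
Let $f_{km}(c,v,a)$ be the probability of \eqref{eq:err} given $c_{kmj}=c$ and $v$, for fixed $a$. Let $p(v)$ and $p(v|c)$ be the ideal densities, and put $\ell(c,v)=p(v|c)/p(v)$. The attack depends on the transmission only through $v$. The error probability of message $m$ under every monitor is therefore at most
\begin{equation}\label{eq:epsm}
\epsilon_m=\int p(v)\max_{a\in\cA}\frac1{KJ}\sum_{k,j}\ell(c_{kmj},v)\,f_{km}(c_{kmj},v,a)\,dv .
\end{equation}
Let $\tilde\ell=\ell\cdot1\{\ell\le Je^{-n\eta}\}$. Replacing $\ell$ by $\tilde\ell$ lowers $\E\epsilon_m$ by at most $\delta_n=\Pr(\ell>Je^{-n\eta})$, computed under the ideal law. By the law of large numbers, $\delta_n\to0$.

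We use a standard maximal inequality. If each $Y_a$, $a\in\cA$, is a sum of independent variables in $[0,\vartheta]$, then
\begin{equation}\label{eq:max}
\E\max_{a\in\cA}\,(Y_a-2\E Y_a)\le\vartheta\log|\cA| .
\end{equation}
This follows from $\E e^{Y_a/\vartheta}\le e^{2\E Y_a/\vartheta}$ and Jensen's inequality.

Fix $v$, $m$ and $k$, and condition on the codewords of all other messages. Then
\[
Y_{k,a}=\frac1J\sum_j\tilde\ell(c_{kmj},v)f_{km}(c_{kmj},v,a)
\]
is a sum of independent variables in $[0,e^{-n\eta}]$. Weighting the law of $c$ by $\ell(c,v)$ gives its ideal posterior given $v$. The conditional mean of $Y_{k,a}$ is thus at most $\alpha(v)+Z_{k,a}$, where
\[
Z_{k,a}=\min\Big\{1,\sum_{m'\ne m,\ j'}\pi(c_{km'j'};v,a)\Big\}.
\]
Apply \eqref{eq:max} for each $k$, and average over $k$ and $v$. We obtain
\begin{equation}\label{eq:main}
\E\epsilon_m\le\delta_n+\kappa ne^{-n\eta}+2\E\alpha(v)+2\sup_v\E\max_{a\in\cA}\frac1K\sum_kZ_{k,a}.
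\end{equation}
By \eqref{eq:eta1} and part 2 of Lemma~\ref{le:tests}, the sum inside $Z_{k,a}$ has mean at most $8e^{-2n\eta}$, which is at most $e^{-n\eta}$ for large $n$.

\emph{Without a key,} the terms of that sum are independent and at most $e^{-n\beta}$, by part 3 of Lemma~\ref{le:tests}. A second use of \eqref{eq:max} gives
\[
\E\max_aZ_{1,a}\le2e^{-n\eta}+\kappa ne^{-n\beta}.
\]

\emph{With a key,} the $Z_{k,a}$ are independent over $k$ and lie in $[0,1]$. Hence $\E e^{n\eta Z_{k,a}}\le1+e^{n\eta}\E Z_{k,a}\le2$, and Jensen's inequality gives
\[
\E\max_a\frac1K\sum_kZ_{k,a}\le\frac{\kappa}{\eta K}+\frac{\log2}{n\eta}.
\]
In both cases, \eqref{eq:main} shows that $\E\epsilon_m\to0$.

\subsection{Secrecy and Expurgation}
Given $(m,k)$, the total variation distance between the law of $v$ and the ideal law is $\frac12\int p(v)\,|J^{-1}\sum_j\ell(c_{kmj},v)-1|\,dv$. For each $v$, the variance of $J^{-1}\sum_j\tilde\ell(c_{kmj},v)$ is at most $e^{-n\eta}$. The expected distance is therefore at most $\delta_n+\frac12e^{-n\eta/2}$. By convexity, the same bound holds for the distance $d_m$ given $m$ alone.

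Let $o_m$ be the probability that $\|x^n\|^2>nP_S$ given $m$. Since $\tr Q<P_S$, we have $\E o_m\to0$. The encoder sends zero on this event, which adds at most $o_m$ to the error and to the distance. Choose codebooks for which the average of $\epsilon_m+d_m+o_m$ over $m$ is at most its expectation, and keep the better half of the messages. Deleting messages only shrinks the error event \eqref{eq:err}. Both requirements of achievability now hold uniformly over messages.

\section{Proof of the Converse in Theorems~\ref{th:key} and~\ref{th:nokey}}\label{ap:conv}
Our secrecy requirement implies $\MI(m;v^n)=o(n)$. To see this, couple $(m,v^n)$ with a pair whose components are independent and whose first component is uniform, so that they agree with probability $\omega\to1$. Conditioning on agreement gives $\Ent(m|v^n)\ge\omega\log(\omega|\cM|)$.

We use the following fact here and in Appendix~\ref{ap:decode}. Given $x^n$, the energy of a linear relay without cut-off has mean $nc_1(\hat Q;W,\Sigma)$, and $\|Ax^n-Lv^n\|^2$ has mean $nc_2(\hat Q;L)$. Each is the squared norm of a Gaussian vector, and has variance $O(n)$ uniformly in $x^n$. Each is therefore within any fixed multiple of $n$ of its mean, except with probability $O(1/n)$.

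\begin{lemma}\label{le:equiv}
Consider codes with $\log|\cM|=O(n)$ and $\log K=o(n)$ whose average error vanishes against all causal monitors. Suppose that $\rho\triangleq\limsup\Ent(m|v^n)/n>0$. Then $\rho\le\Phi(Q)$ for some $Q\in\cQ$. If the codes are keyless and the error vanishes against all monitors, then $Q$ can be chosen to satisfy $\Gamma(Q)\ge P_E$ as well.
\end{lemma}
\begin{IEEEproof}
Fix $0<\delta<\min\{\rho,1\}$. Partition $\cQ$ into finitely many cells of diameter below $\delta$ in the spectral norm. Revealing the cell of $\hat Q$ lowers $\Ent(m|v^n)$ by $O(1)$. Along a subsequence, there is thus one cell for which the event $\cE$ that $\hat Q$ lies in it satisfies
\begin{equation}\label{eq:cell}
\liminf\Pr(\cE)>0,\qquad \Ent(m|v^n,\cE)\ge n(\rho-\delta).
\end{equation}
Pick $Q_\delta$ in this cell and put $Q'=Q_\delta+\delta I$. Then $Q'\succ0$, and $\hat Q\preceq Q'$ on $\cE$. In the next two steps, all probabilities and entropies are conditional on $\cE$. The noises keep their law, and the error probability still vanishes.

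\emph{Linear relay.} Let $(W,\Sigma)$ be optimal in \eqref{eq:Phi} for $Q'$ and the budget $(1-\delta)P_E$, and write $B=B(W,\Sigma)$. The cut-off occurs with probability $O(1/n)$, so the error also vanishes on the Gaussian channel with Gram matrix $B$. For that channel, Fano's inequality, \eqref{eq:cell} and $\log K=o(n)$ give
\begin{equation}\label{eq:fano}
n(\rho-\delta)-o(n)\le\MI(m;y^n|k)-\MI(m;v^n|k).
\end{equation}
Choose $U$ with $U^*D_{Q'}^{-1}U=I$ and $U^*(Q'^{-1}+B)U=\diag(\lambda_l)$. Define $\tilde B$ by
\[
U^*(Q'^{-1}+\tilde B)U=\diag(\max\{\lambda_l,1\}).
\]
Then $\tilde B\succeq B$ and $\tilde B\succeq G^*G$. Put $X=(\tilde B-G^*G)^{1/2}$, and let $w[i]=Xx[i]+z'[i]$ with fresh $\mathcal{CN}(0,I)$ noise. The output $(v,w)$ has Gram matrix $\tilde B$, so $y$ can be simulated from it. The right side of \eqref{eq:fano} is thus at most
\[
\MI(m;w^n|v^n,k)\le h(w^n|v^n)-h(z'^n).
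\]
Estimate $x[i]$ by $Q'G^*V_{Q'}^{-1}v[i]$. Since $\hat Q\preceq Q'$, the time-averaged second moment of the error is at most $D_{Q'}$. The Gaussian maximum entropy bound and concavity of $\log\det$ give
\[
h(w^n|v^n)-h(z'^n)\le n\log\det(I+XD_{Q'}X)=n\log\frac{\det(Q'^{-1}+\tilde B)}{\det D_{Q'}^{-1}}=n\psi(Q',B).
\]
Hence $\rho-\delta$ is at most $\Phi(Q')$ evaluated with the budget $(1-\delta)P_E$.

\emph{Replica spoofing.} In the keyless case, suppose that $\Gamma(Q')<P_E$. Choose $L$ with $c_2(Q';L)<P_E$, and let the monitor use the prior conditioned on $\cE$. Then $\Pr(\cF)\to1$. Since the error vanishes, Lemma~\ref{le:rep} gives $\Pr(m\ne m')\to0$. But $m'$ is a randomized function of $v^n$, so Fano's inequality contradicts \eqref{eq:cell}. Hence $\Gamma(Q')\ge P_E$.

Now let $\delta\to0$ along a sequence on which $Q_\delta$ converges. Continuity of $\Phi$ and $\Gamma$ completes the proof.
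\end{IEEEproof}

For an achievable rate we have $\rho=R$. Lemma~\ref{le:equiv} therefore gives the converse of Theorem~\ref{th:key}, and that of Theorem~\ref{th:nokey} for $P_E\ne\Prep$.

It remains to treat $P_E=\Prep$. Let $L$ attain the minimum in \eqref{eq:Prep}, and use the unconditioned prior. Given $x^n$, the energy $\|Ax^n-Lv^n\|^2$ has mean at most $nP_E$. Let $Y$ be this energy minus its mean. It is a polynomial of degree at most two in Gaussian variables, so $\|Y\|_4\le3\|Y\|_2$ by hypercontractivity~\cite{Janson}. H\"older's inequality gives $\E|Y|\ge\|Y\|_2/9$. Cauchy--Schwarz gives $\E|Y|/2\le\|Y\|_2\Pr(Y\le0)^{1/2}$. Thus $\Pr(Y\le0)\ge1/324$, which also holds if $Y=0$. It follows that $\Pr(\cF)\ge1/324$.

If $R>0$ and $\MI(m;v^n)=o(n)$, Fano's inequality gives $\Pr(m=m')\to0$. By Lemma~\ref{le:rep}, the error probability is then at least $\frac12\cdot324^{-2}-o(1)$. No positive rate is achievable.

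\section{Proof of Theorem~\ref{th:power}}\label{ap:power}
The function $c_1$ is affine in $Q$ and convex in $(W,\Sigma)$, so the two expressions in \eqref{eq:sdp} agree by the minimax theorem. The minima over $\mathcal D$ are attained when $\mathcal D$ is nonempty, because it is closed and $c_1\ge\tr\Sigma\ge\|W\|_F^2$.

If $\Lambda(Q)\le P_E$, a feasible relay makes every $\lambda_l\le1$, so $\Phi(Q)=0$. Conversely, if $Q\succ0$ and $\Phi(Q)=0$, the optimal relay has $B\preceq G^*G$, so $\Lambda(Q)\le P_E$. The functions $\Lambda$ and $\Gamma$ are concave and nonnegative. Hence, if one or both exceed $P_E$ at some point of $\cQ$, they still do after mixing that point slightly with $(P_S/N_S)I$. With Theorems~\ref{th:key} and~\ref{th:nokey}, this proves the claim for $\Ck$, and shows that $C_0>0$ when $P_E<P_0^\star$.

Now let $P_E\ge P_0^\star$. If $P_E\ge\Prep$, then $C_0=0$. Otherwise, every $Q\in\cQ$ with $\Gamma(Q)>P_E$ has $\Lambda(Q)\le P_E$, and hence $\Phi(Q)=0$. These matrices are dense in the feasible set of \eqref{eq:C0}, so again $C_0=0$.

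\section{Proof of Theorem~\ref{th:decode}}\label{ap:decode}
For part 1, take a minimizer in \eqref{eq:sdp}. For every $x^n$, the cut-off occurs with probability $O(1/n)$. Without the cut-off, the channel to {\bf D} has Gram matrix at most $G^*G$, so {\bf E} can simulate it from $v^n$. The monitor applies the decoder of {\bf D} to the simulated output once for each value of the key.

For part 2, the case $\Gamma\equiv\infty$ follows from part 1. If $\Lambda\equiv\infty$, then $P_E>\Prep$. The monitor uses a minimizer in \eqref{eq:Prep} and outputs $m'$. By Lemma~\ref{le:rep}, its error probability is at most $2\epsilon_D+O(1/n)$.

Suppose now that both functions are finite, and put $\gamma=(P_E-P_0^\star)/4$. The minimax theorem gives $t\in[0,1]$ with $t\Lambda+(1-t)\Gamma\le P_0^\star$ on $\cQ$. A second application gives $(W,\Sigma)\in\mathcal D$ and $L$ with $tc_1+(1-t)c_2\le P_0^\star+\gamma$ on $\cQ$. Therefore
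\begin{equation}\label{eq:either}
\min\{c_1(Q;W,\Sigma),\,c_2(Q;L)\}\le P_E-3\gamma\qquad\text{for all }Q\in\cQ .
\end{equation}
The monitor uses this linear relay with probability $1/3$, and replica spoofing with probability $2/3$. If $\epsilon_1$ and $\epsilon_2$ are the error probabilities at {\bf D} under the two attacks, then $3\epsilon_D=\epsilon_1+2\epsilon_2$.

To decode, the monitor computes $\hat c=\|Wv^n\|^2/n+\tr\Sigma-\|W\|_F^2$. Except with probability $O(1/n)$, we have $|\hat c-c_1(\hat Q;W,\Sigma)|<\gamma$. There are two cases.

If $\hat c\le P_E-2\gamma$, the monitor decodes by simulation, as in part 1. Outside the exceptional event, $c_1(\hat Q;W,\Sigma)\le P_E-\gamma$. For such source signals the cut-off has probability $O(1/n)$. This case thus contributes at most $\epsilon_1+O(1/n)$ to the monitor's error probability.

If $\hat c>P_E-2\gamma$, the monitor outputs a posterior sample $m'$. Outside the exceptional event, \eqref{eq:either} gives $c_2(\hat Q;L)\le P_E-3\gamma$. The probability that this case occurs and $\cF$ fails is therefore $O(1/n)$. The same holds for $\cF'$, since $\hat c$ depends only on $v^n$. By Lemma~\ref{le:rep}, this case contributes at most $2\epsilon_2+O(1/n)$.

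Adding the two contributions gives $3\epsilon_D+O(1/n)$.

\end{document}
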